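\documentclass[11pt,onecolumn]{amsart}

\usepackage[margin=1.15in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathcal T}
\newcommand{\Ep}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}

\title[Bang--bang representations of superpolynomial length]
{Embeddable stochastic matrices that need bang--bang representations of superpolynomial length}
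\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct embeddable $n\times n$ row-stochastic matrices that are finite
products of elementary row-stochastic matrices, but not of fewer than
$n^{c\log n}$ of them, where $c>0$ is an absolute constant and $n$ is large.
The examples fill an open set, and the bound persists when the factors may be
exponentials of arbitrary intensity matrices. The proof passes to the orders of
magnitude of entries and minors, and then uses a recursive construction that
forces every factorization to solve a smaller problem many times in succession.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the quantitative side of the bang--bang problem for
non-homogeneous continuous-time Markov processes: how many elementary steps does
it take to produce a given transition matrix? The problem comes from work of
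Goodman, Johansen, Ramsey, Frydman and Singer
\cite{Goodman,Johansen,JR,FS,Frydman80,Frydman83}; see \cite{BS} for a recent
account. For three states the exact answer was found by Robert \cite{Robert}. We
show that for $n$ states the answer exceeds every fixed power of $n$.

An $n\times n$ row-stochastic matrix $P$ is \emph{embeddable} if $P=P(0,1)$ for a
continuous family of row-stochastic matrices $P(s,t)$, $s\leq t$, with
$P(s,s)=I$ and $P(r,s)P(s,t)=P(r,t)$. An \emph{intensity matrix} is a matrix $Q$
with nonnegative off-diagonal entries and zero row sums. Every finite product of
exponentials of intensity matrices is embeddable. The simplest such exponentials
are the \emph{elementary} row-stochastic matrices
\[
K_{ij}(t)=I+t(E_{ij}-E_{ii}),\qquad i\neq j,\quad 0\leq t<1 .
\]
A factorization of $P$ into elementary matrices is called a \emph{bang--bang
representation} of $P$.

Johansen \cite{Johansen} proved that every interior point of the set of
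embeddable matrices has a bang--bang representation. This set has dimension
$n(n-1)$, so some matrices need at least $n(n-1)$ factors. For $n=3$ the
dimension count is close to the truth. Six factors suffice near the identity
\cite{JR}, seven are sometimes necessary \cite{Frydman83}, and seven always
suffice \cite{Robert}. For general $n$ we have found no lower bound of larger
order than $n^2$ in the literature. Our result is the following.

\begin{theorem}\label{thm:main}
For every $n\geq2$ there is a nonempty open set of $n\times n$ row-stochastic
matrices $P$ with the following properties. The matrix $P$ has positive entries
and is a finite product of elementary matrices, but
\begin{enumerate}[(i)]
\item every bang--bang representation of $P$ has at least
$n^{(\log_{31}n-3)/2}$ factors;
\item every factorization $P=e^{Q_1}\cdots e^{Q_L}$, with arbitrary intensity
matrices $Q_1,\dots,Q_L$, has $L\geq n^{(\log_{31}n-7)/2}$.
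\end{enumerate}
\end{theorem}

Thus bang--bang representations admit no polynomial bound. Part (ii) shows that
this is not caused by switching on only one transition at a time. Any piecewise
time-homogeneous Markov chain with transition matrix $P$ must change its rates a
superpolynomial number of times, whatever rates it uses. By contrast, in the
model of Wolpert, Kolchinsky and Owen \cite{WKO}, the number of time steps needed
to implement a deterministic map is at most linear in the number of states.

There is a geometric reading, which goes back to Goodman (see
\cite{Robert,Polygons}). Regard the rows of $P$ as the barycentric coordinates of
the vertices of a simplex $\Delta'$ inside a simplex
$\Delta\subset\mathbb R^{n-1}$. Multiplying $P$ on the left by $K_{ij}(t)$ slides
the $i$-th vertex of $\Delta'$ toward the $j$-th. This is a \emph{pull-in move}.
In the plane, for $n\geq4$, every $n$-gon that can be reached from another by a
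decreasing path can be reached in fewer than $5n$ pull-in moves \cite{Polygons}.
Theorem~\ref{thm:main}(i) shows that nothing similar holds in high dimension.

\begin{corollary}
For every $n\geq2$ there are nondegenerate simplices
$\Delta'\subset\Delta\subset\mathbb R^{n-1}$ such that $\Delta'$ can be reached
from $\Delta$ by finitely many pull-in moves, but not by fewer than
$n^{(\log_{31}n-3)/2}$.
\end{corollary}

The proof uses matrices whose entries behave like powers of a small parameter. A
factorization then becomes a layered network with costs on its arcs. Small
entries of $P$ forbid cheap paths, and large minors of $P$ require cheap systems
of disjoint paths. From a problem of this kind on $m$ states we build one on
$31m$ states, in such a way that every solution of the larger problem contains
$m$ consecutive solutions of the smaller one.

Several ingredients are borrowed. The expansion of minors over disjoint paths is
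that of Karlin--McGregor and Lindstr\"om \cite{KM,Lindstrom}, and minors were
brought to the embedding problem by Frydman and Singer \cite{FS}. Min-plus
products of a symmetric analogue of elementary matrices were studied by Brouwer,
Draisma and Frenk \cite{BDF}. In their setting only entries are recorded and the
length is $O(n^3)$; our use of minors is essential. The shape of the recursion, a
linear gain for a constant factor in size, is the one behind the
$n^{\Omega(\log n)}$ lower bounds for parametric shortest paths
\cite{Carstensen,MS,GR}, although the construction is different.

\section{Preliminaries}

\subsection{The stochastic formulation}

For $N\geq1$, let $R_N$ be the set of products of $N$ elementary matrices, and
let $\Ep_N$ be the set of products of $N$ exponentials of intensity matrices. The
identity is allowed as a factor, so both families increase with $N$. Open sets
are taken in the affine space of matrices with row sums $1$.

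\begin{lemma}\label{lem:stochastic}
Let $P$ be a finite product of elementary $n\times n$ matrices.
\begin{enumerate}[(i)]
\item The sets $R_N$ and $\Ep_N$ are relatively closed among the row-stochastic
matrices with positive determinant.
\item If $P\oplus I$ belongs to $R_N$, or to $\Ep_N$, then so does $P$.
\item Every neighborhood of $P$ contains a nonempty open set of matrices that
have positive entries and are finite products of elementary matrices.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) In a product $e^{Q_1}\cdots e^{Q_N}$, the entries of $Q_l$ are bounded in
absolute value by $-\tr Q_l$, and $-\sum_l\tr Q_l$ is minus the logarithm of the
determinant. So the claim for $\Ep_N$ follows by compactness. The same argument
applies to $R_N$, since $K_{ij}(t)=e^{s(E_{ij}-E_{ii})}$ with $s=-\log(1-t)$.

(ii) All factors are nonnegative with positive diagonal. Hence an entry that is
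positive in one factor is positive in the product. Also $q_{ij}>0$ implies
$(e^Q)_{ij}>0$. So every factor of $P\oplus I$ is of the form $e^Q\oplus I$, and
$e^Q$ is elementary if the factor is.

(iii) Let $\Phi(t)=\prod_{i\neq j}K_{ij}(t_{ij})$, in any fixed order. The
differential of $\Phi$ at $0$ is an isomorphism onto the matrices with zero row
sums. Hence, for small $\delta>0$, the matrices $P\Phi(t)$ with all
$0<t_{ij}<\delta$ form a set as required.
\end{proof}

\subsection{The network formulation}

\begin{definition}
Let $S$ be a finite set of states. A \emph{network} $H$ on $S$ of \emph{length}
$N\geq1$ is a directed graph on $S\times\{0,\dots,N\}$, with a cost in
$(-\infty,\infty]$ on each arc, together with a permutation $\pi$ of $S$.

The set $S\times\{t\}$ is \emph{layer} $t$. Every arc goes from some layer $t-1$
to layer $t$, and is then said to belong to \emph{step} $t$. Step $t$ consists of
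the arcs $(s,t-1)\to(s,t)$ for all $s\in S$, and of at most one further arc
$(s,t-1)\to(s',t)$. This further arc is called a \emph{hop} and is written
$s\to s'$.

The path $(s,0),\dots,(s,N)$ is \emph{line} $s$. Its first vertex is the
\emph{source} $s$, and its last vertex is the \emph{sink} $\pi(s)$. The network
is \emph{straight} if $\pi$ is the identity.
\end{definition}

Let $I,J\subseteq S$ with $|I|=|J|$. An \emph{$(I,J)$-linkage} is a system of
$|I|$ vertex-disjoint paths joining the sources in $I$ to the sinks in $J$, with
any pairing. Let $\mu_H(I,J)$ be the least total cost of such a linkage, or
$\infty$ if there is none. Put $d_H(a,b)=\mu_H(\{a\},\{b\})$. We say that $a$
\emph{reaches} $b$ if $d_H(a,b)<\infty$. Since a step has at most one hop, the
only $(S,S)$-linkage is the system of lines.

Suppose that all costs are nonnegative, that $\gamma$ is a path from the source
$a$ to a sink, and that $\gamma'$ is a path from a source to the sink $b'$.
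Switching from one path to the other gives
\begin{equation}\label{eq:cross}
d_H(a,b')\leq\cost\gamma+\cost\gamma'
\qquad\text{if $\gamma$ and $\gamma'$ share a vertex.}
\end{equation}

\subsection{Hard problems}

\begin{definition}
A \emph{problem} on $S$ is a pair $(G,\T)$ as follows. First, $G$ is a straight
network on $S$ with finite nonnegative costs. Second, $\T$ is a set of pairs
$(I,J)$, called \emph{tests}, with $|I|=|J|$ and $\mu_G(I,J)<\infty$. We require
that $(S,S)\in\T$ and that $\T$ be a chain under inclusion of both components.

A \emph{$k$-solution} of $(G,\T)$ is a $k$-tuple of networks $H_1,\dots,H_k$ on
$S$, with costs in $[0,\infty]$, such that
\begin{align}
d_{H_\nu}(a,b)&\geq d_G(a,b) &&\text{for all $\nu$ and all $a,b\in S$},
\label{eq:sol1}\\
\sum_{\nu=1}^k\mu_{H_\nu}(\tau)&\leq k\,\mu_G(\tau) &&\text{for all $\tau\in\T$}.
\label{eq:sol2}
\end{align}
The problem is \emph{$(k,F)$-hard} if every $k$-solution has total length at
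least $kF$.
\end{definition}

Only $k=1$ matters for matrices, but the induction needs the averaged form
\eqref{eq:sol2}. It also needs the following lemma, which allows negative costs
and lets a large finite number take the place of $\infty$.

\begin{lemma}\label{lem:clean}
Let $(G,\T)$ be a problem and let $\Lambda>k\sum_{\tau\in\T}\mu_G(\tau)$. Let
$H_1,\dots,H_k$ be networks, with costs of either sign, that satisfy
\eqref{eq:sol2} and $d_{H_\nu}\geq\min(d_G,\Lambda)$. Then there is a
$k$-solution with the same lengths in which all costs are finite.
\end{lemma}

\begin{proof}
Fix $H=H_\nu$. Paths from sources to sinks have nonnegative cost in each of the
$k$ networks. So \eqref{eq:sol2} gives $\mu_H(\tau)\leq k\mu_G(\tau)$ for all
$\tau\in\T$. Choose an optimal linkage for each test, and delete every hop that
lies on none of them. As $(S,S)\in\T$, every remaining arc lies on a chosen
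linkage and has finite cost. The values $\mu_H(\tau)$ are unchanged.

Let $\varphi(v)$ be the least cost of a path from a source to $v$. Then
$\varphi=0$ on the first layer and $\varphi\geq0$ on the last. To the cost of an
arc $v\to w$ add $\varphi(v)$ if the arc is in the last step, and
$\varphi(v)-\varphi(w)$ otherwise. The new costs are nonnegative, and no path
from a source to a sink has changed its cost.

The total cost of all arcs is now at most $\sum_\tau\mu_H(\tau)<\Lambda$. A path
from $a$ to $b$ therefore costs less than $\Lambda$. It also costs at least
$\min(d_G(a,b),\Lambda)$, and hence at least $d_G(a,b)$.
\end{proof}

\section{Reduction to networks}

In this section we show that a hard problem yields a stochastic matrix with no
short factorization.

Let $\eps$ run through a sequence tending to $0$. For real numbers $x=x(\eps)$,
put
\[
\val x=\lim\frac{\log|x|}{\log\eps}.
\]
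We pass to subsequences without comment, so that the finitely many limits we need
exist. All valuations below lie in $[0,\infty]$. We have
$\val(xy)=\val x+\val y$ and $\val(x+y)\geq\min(\val x,\val y)$, with equality in
the latter when $x,y\geq0$.

\begin{definition}
Let $A=A(\eps)$ be nonnegative matrices indexed by $S$, with bounded entries. A
\emph{shadow} of $A$ is a straight network $H$ with costs in $[0,\infty]$ such
that
\[
\val A_{ab}\leq d_H(a,b)\qquad\text{and}\qquad
\val\det A_{I,J}\geq\mu_H(I,J)
\]
for all $a,b\in S$ and all $I,J\subseteq S$ of equal size.
\end{definition}

\begin{lemma}\label{lem:shadow}
Let $n=|S|$.
\begin{enumerate}[(i)]
\item If $H$ and $H'$ are shadows of $A$ and $A'$, then their concatenation is a
shadow of $AA'$.
\item If each $A(\eps)$ has at most one nonzero off-diagonal entry, then $A$ has
a shadow of length $1$.
\item If $Q(\eps)$ are intensity matrices with $-\tr Q=O(\log(1/\eps))$, then
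$e^Q$ has a shadow of length $2n(n-1)+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), use $(AA')_{ab}\geq A_{aw}A'_{wb}$ for the entries and the
Cauchy--Binet formula for the minors. For (ii), we may assume that the position
of the off-diagonal entry is fixed. Take the valuations of the entries as costs.
A nonzero minor is then, up to sign, the product of the entries along a linkage.
Part (iii) is needed only for Theorem~\ref{thm:main}(ii), and is proved in
Appendix~\ref{app:exp}.
\end{proof}

\begin{theorem}[Reduction to networks]\label{thm:reduction}
Let $(G,\T)$ be a $(1,F)$-hard problem on $n\geq2$ states, and let $N_G$ be the
length of $G$. Then there is an $n\times n$ matrix $P\in R_{N_G}$ such that
$P\in R_N$ implies $N\geq F$, and $P\in\Ep_L$ implies $L\geq F/(2n^2)$.
\end{theorem}

\begin{proof}
Give each arc $\alpha$ of $G$ the weight $x_\alpha\eps^{\cost\alpha}$, where
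$x_\alpha>0$ is a constant. Let $A_t$ be the matrix of the weights in step $t$,
and put $A=A_1\cdots A_{N_G}$. By the Cauchy--Binet formula, $\det A_{I,J}$ is a
signed sum of the weights of the $(I,J)$-linkages. Distinct linkages give
distinct monomials in the $x_\alpha$. So for a generic choice of the $x_\alpha$
the leading terms do not cancel, and
\begin{equation}\label{eq:valA}
\val A_{ab}=d_G(a,b),\qquad \val\det A_{I,J}=\mu_G(I,J)
\end{equation}
for all $a,b,I,J$. In particular, every shadow of $A$ is a $1$-solution of
$(G,\T)$, and so has length at least $F$.

Let $D_t$ be the diagonal matrix of the row sums of $A_{t+1}\cdots A_{N_G}$, with
$D_{N_G}=I$. Each $D_{t-1}^{-1}A_tD_t$ is row-stochastic, has positive diagonal,
and has at most one nonzero off-diagonal entry. Hence it is elementary, and
\[
P(\eps):=D_0^{-1}A\in R_{N_G}.
\]

Suppose that $P(\eps)\in R_N$ along a sequence $\eps\to0$. Absorb $D_0$, which is
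bounded, into the first factor. Lemma~\ref{lem:shadow}(i) and (ii) give a shadow
of $A=D_0P$ of length $N$. Thus $N\geq F$.

Suppose next that $P(\eps)=e^{Q_1}\cdots e^{Q_L}$ along a sequence. By
\eqref{eq:valA}, $\det P(\eps)$ is bounded below by a power of $\eps$. So
$-\tr Q_l=O(\log(1/\eps))$ for each $l$. Lemma~\ref{lem:shadow} gives a shadow of
$A$ of length $1+L(2n(n-1)+1)\leq2n^2L$. Thus $2n^2L\geq F$.

It follows that $P=P(\eps)$ has the stated properties for all small $\eps$.
\end{proof}

\section{The recursive construction}

In this section we prove the following theorem, and deduce
Theorem~\ref{thm:main} from it.

\begin{theorem}\label{thm:step}
Let $m,k,T\geq1$. If there is a $(kT,F)$-hard problem on $m$ states, then there
is a $(k,TF)$-hard problem on $13m+18T$ states.
\end{theorem}

Throughout, $(G_0,\T_0)$ is a $(kT,F)$-hard problem on $B=\{1,\dots,m\}$. The new
network runs $G_0$ on the lines of $B$ a total of $T$ times. Immediately before
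and after each run, $m$ specified paths pass through $B$. We shall show that
every solution contains these paths, and that they occupy all of $B$ at $2T$
layers in the correct order. The paths then transfer the constraints of
$(G_0,\T_0)$ to the parts of the solution between these layers.

\subsection{The network}

Besides $B$ we use the following sets of states:
\begin{align*}
U&=\{u_1,\dots,u_m\}\cup\{x_{1-T},\dots,x_m\}, & C&=\{c_1,\dots,c_{2T}\},\\
Y&=\{y_1,\dots,y_{m+T}\}\cup\{v_1,\dots,v_m\}, & Z&=\{z_1,\dots,z_{2T}\}.
\end{align*}
Put $W=C\cup U\cup Y\cup Z$, and take two further copies $W^-=\{w^-:w\in W\}$ and
$W^+=\{w^+:w\in W\}$. Let $S=B\cup W\cup W^-\cup W^+$. Since $|W|=4m+6T$, we have
$|S|=13m+18T$. We arrange the states in seven levels, from lowest to highest:
\[
W^-<C<U<B<Y<Z<W^+ .
\]
For $w\in U\cup Y$, let $\ind w$ be the subscript of $w$. We also fix arbitrary
bijections, both denoted $\pos$, from $U$ and from $Y$ onto $\{1,\dots,2m+T\}$.

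There are $2T$ \emph{events} $e=1,\dots,2T$. Put $r(e)=\lceil e/2\rceil$. The
\emph{carrier pairs} of event $e$ are, for $i\in B$,
\[
(a_{e,i},b_{e,i})=
\begin{cases}
(u_i,\;y_{i+r(e)})&\text{if $e$ is odd},\\
(x_{i-r(e)},\;v_i)&\text{if $e$ is even}.
\end{cases}
\]
In both cases $\ind b_{e,i}-\ind a_{e,i}=r(e)$. Each member of a carrier pair
determines the parity of $e$, and the pair determines $e$. We call $(c_e,a)$ with
$a\in U$ an \emph{eviction pair}, $(b,z_e)$ with $b\in Y$ a \emph{blocking pair},
and $(z_e,c_e)$ a \emph{clock pair}.

We now choose the costs. Put
\begin{gather*}
\Lambda=1+kT\sum_{\tau\in\T_0}\mu_{G_0}(\tau),\\
f(i)=\Lambda\cdot\#\{(I,J)\in\T_0:i\notin I\},\qquad
g(j)=\Lambda\cdot\#\{(I,J)\in\T_0:j\notin J\}.
\end{gather*}
Write $f(I)=\sum_{i\in I}f(i)$, and likewise for $g$. Let $(I,J)\in\T_0$. Since
$\T_0$ is a chain, $f(i')\geq f(i)+\Lambda$ whenever $i\in I$ and $i'\notin I$,
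and similarly for $g$. Hence, for $I',J'\subseteq B$ of size $|I|$,
\begin{equation}\label{eq:offset}
f(I')+g(J')\geq f(I)+g(J)+\Lambda\qquad\text{unless }(I',J')=(I,J).
\end{equation}
Next put $\rho=(2m+2T)^2$, so that $(\pos w-e)^2<\rho$ for all $w\in U\cup Y$ and
all $e$. Define
\begin{gather*}
h(r)=\rho r^2,\qquad h_e=h(r(e)),\qquad h_{2T+1}=0,\\
p(e,a)=(\pos a-e)^2,\qquad
q(b,e)=\bigl(h(T)+\rho\bigr)(m+T-\ind b)+(\pos b-e)^2,\\
\Omega=3h(m+T)+\max q+\max f+\max g+\Lambda .
\end{gather*}
One more constant $M$ is chosen below.

The straight network $G$ is the concatenation
\[
\text{opening},\ \text{passage }0,\ \text{event }1,\ \text{passage }1,\ \dots,\
\text{event }2T,\ \text{passage }2T,\ \text{closing}.
\]
Each hop takes up one step, hops listed together come in any order, and costs not
mentioned are $0$. A step that \emph{charges} some lines has no hop.
\begin{itemize}
\item The \emph{opening} consists of the hops $w\to w^+$, and the \emph{closing}
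of the hops $w^-\to w$, for $w\in W$.
\item \emph{Passage} $e$ begins with a step charging $\Omega-h_{e+1}$ on every
line of $B$. If $e$ is even, it continues with all hops $i\to j$ between distinct
states of $B$. If $e$ is odd, it continues with a step charging $f(i)$ on each
line $i\in B$, then a copy of $G_0$ on the lines of $B$, then a step charging
$g(j)$ on each line $j\in B$.
\item \emph{Event} $e$ consists of five groups of hops, in this order:
\begin{enumerate}[(1)]
\item $a_{e,i}\to i$ for $i\in B$, of cost $0$;
\item $c_e\to a$ for $a\in U$, of cost $p(e,a)$;
\item $z_e\to c_e$, of cost $M$;
\item $b\to z_e$ for $b\in Y$, of cost $q(b,e)$;
\item $i\to b_{e,i}$ for $i\in B$, of cost $h_e$.
\end{enumerate}
\end{itemize}
The number $\mu_G(S,S)$ is the total cost of the lines, and does not depend on
$M$. We take $M=1+k\mu_G(S,S)$.

\begin{lemma}\label{lem:dist}
The function $d=d_G$ has the following properties.
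\begin{enumerate}[(i)]
\item If $s\neq s'$ and $d(s,s')<\infty$, then $s,s'\in B$, or $s'$ is on a
higher level than $s$, or $(s,s')$ is a clock pair.
\item The source $w^-$ reaches only $w^-$ and $w$. The sink $w^+$ is reached only
from $w^+$ and $w$.
\item $d(z_e,c_e)=M$, $d(c_e,a)=p(e,a)$ for $a\in U$, and $d(b,z_e)=q(b,e)$ for
$b\in Y$.
\item $d(a,b)=h_e$ if $(a,b)$ is a carrier pair of event $e$. For all other pairs
in $U\times Y$, $B\times Y$ or $U\times B$, we have $d(a,b)\geq\Omega$.
\item $d(u_i,v_j)\geq\Omega+f(i)+g(j)+\min(d_{G_0}(i,j),\Lambda)$ for $i,j\in B$.
\item If $(a,b)$ is a carrier pair of event $e$ and $e\leq e'\leq2T$, then
\[
d(c_{e'},b)>p(e',a)+h_e\qquad\text{and}\qquad d(a,z_e)>h_e+q(b,e).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
No hop enters line $z_e$ before the hop $z_e\to c_e$, and no hop leaves line
$c_e$ after it. So a path using this hop uses no other. Every other hop lies
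within $B$ or goes to a higher level. This gives (i) and (iii). Part (ii) holds
because the opening comes first and the closing comes last.

A path that enters $B$ in event $e$ and leaves in the same event travels from
$a_{e,i}$ to $b_{e,i}$ for some $i$, at cost $h_e$. A path that is in $B$
throughout passage $e-1$ and leaves in event $e$ pays at least
$(\Omega-h_e)+h_e=\Omega$. A path that ends in $B$ pays at least $\Omega$ in
passage $2T$. This gives (iv).

A path from $u_i$ to $v_j$ enters $B$ on line $i$ in an odd event, and leaves
from line $j$ in an even event. If these events are consecutive, it costs at
least $\Omega+f(i)+g(j)+d_{G_0}(i,j)$. Otherwise it crosses more than one passage
and costs at least $2\Omega-h(T)$. Part (v) follows from the choice of $\Omega$.

For (vi), consider first a path from $c_{e'}$ to $b$. Group (1) precedes group
(2), so the path enters $B$ in an event $e''>e'$. If it leaves in a later event,
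it costs at least $\Omega>\rho+h_e$. If it leaves in event $e''$, then $e''$ has
the parity of $e$ and $e''>e$. It then costs at least $h(r(e)+1)>\rho+h_e$. Since
$p(e',a)<\rho$, the first inequality follows.

Now consider a path from $a$ to $z_e$. Group (4) precedes group (5), so the path
leaves $B$ in an event $e''<e$, to some line $b'\in Y$. If it entered $B$ in an
earlier event, it costs at least $\Omega>h_e+q(b,e)$. Otherwise $(a,b')$ is a
carrier pair of $e''$. Then $e''$ has the parity of $e$, so $r(e'')<r(e)$ and
$\ind b'<\ind b$. The path costs at least $q(b',e)>q(b,e)+h(T)$.
\end{proof}

\subsection{The tests}

We first make a list $(I_1,J_1),(I_2,J_2),\dots$ of \emph{preliminary tests}. In
(a)--(d) each item is a set of pairs of states, and the test consists of the set
of first entries and the set of second entries. The list is, in this order:
\begin{enumerate}[(a)]
\item the carrier pairs of event $e$, for $e=1,3,\dots,2T-1$ and then for
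$e=2,4,\dots,2T$;
\item the eviction pairs $(c_e,a)$ with $\pos a-e=\sigma$, for
$\sigma=1-2T,\dots,2m+T-1$;
\item the blocking pairs $(b,z_e)$ with $\pos b-e=\sigma$, for the same values of
$\sigma$;
\item the clock pairs;
\item the tests of $\T_0$, in increasing order.
\end{enumerate}

For a test of type (a)--(d), the evident paths in $G$ joining the listed pairs
are disjoint. Hence
\begin{equation}\label{eq:upper1}
\mu_G(I_l,J_l)\leq\sum d(s,s'),
\end{equation}
where the sum is over the listed pairs. For $(I,J)\in\T_0$ we have
\begin{equation}\label{eq:upper2}
\mu_G(I,J)\leq|I|\kappa+T\bigl(f(I)+g(J)+\mu_{G_0}(I,J)\bigr),
\qquad \kappa:=(2T+1)\Omega-\sum_{e=1}^{2T}h_e .
\end{equation}
Indeed, use an optimal $(I,J)$-linkage of $G_0$ in each odd passage. In passages
$2,4,\dots,2T-2$ return from $J$ to $I$, by matching $J\setminus I$ with
$I\setminus J$ and using the hops of cost $0$.

The preliminary tests do not form a chain, and the states of $W^\pm$ are there to
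repair this. By inspection, for each state $s$ the indices $l$ with $s\in I_l$
form an interval, and so do those with $s\in J_l$. For $s\in B$ these intervals
extend to the end of the list. Write $I_{\leq l}=I_1\cup\dots\cup I_l$ and
$J_{\leq l}=J_1\cup\dots\cup J_l$. Then $I_{\leq l}\setminus I_l$ and
$J_{\leq l}\setminus J_l$ are subsets of $W$ that increase with $l$. Put
\[
\widehat I_l=I_{\leq l}\cup\{w^-:w\in J_{\leq l}\setminus J_l\},\qquad
\widehat J_l=J_{\leq l}\cup\{w^+:w\in I_{\leq l}\setminus I_l\}.
\]
These sets increase with $l$, and $|\widehat I_l|=|\widehat J_l|$. Let $\T$
consist of the pairs $(\widehat I_l,\widehat J_l)$ and of $(S,S)$.

\begin{lemma}\label{lem:tests}
The pair $(G,\T)$ is a problem. Every $k$-solution $H_1,\dots,H_k$ of it
satisfies, for all $l$,
\begin{equation}\label{eq:prelim}
\sum_\nu\mu_{H_\nu}(I_l,J_l)\leq k\,\mu_G(I_l,J_l).
\end{equation}
\end{lemma}

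\begin{proof}
An $(I_l,J_l)$-linkage in $G$ stays on the lines of $I_l$ during the opening, and
on those of $J_l$ during the closing. So we may add to it the path from $w$ to
$w^+$ for each $w\in I_{\leq l}\setminus I_l$, and the path from $w^-$ to $w$ for
each $w\in J_{\leq l}\setminus J_l$. These paths cost $0$. Hence
$\mu_G(\widehat I_l,\widehat J_l)\leq\mu_G(I_l,J_l)<\infty$.

Conversely, take an $(\widehat I_l,\widehat J_l)$-linkage of finite cost in
$H_\nu$. By \eqref{eq:sol1} and Lemma~\ref{lem:dist}(ii), its path starting at
$w^-$ ends at $w$, and its path ending at $w^+$ starts at $w$. The other paths
form an $(I_l,J_l)$-linkage. Thus
$\mu_{H_\nu}(I_l,J_l)\leq\mu_{H_\nu}(\widehat I_l,\widehat J_l)$, and
\eqref{eq:prelim} follows from \eqref{eq:sol2}.
\end{proof}

\subsection{The forced layers}

From now on, $H_1,\dots,H_k$ is a $k$-solution of $(G,\T)$. By
Lemma~\ref{lem:clean} we may assume that all its costs are finite. In this
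subsection we fix one of these networks and call it $H$. Let $N$ be its length
and $\pi$ its permutation.

\begin{lemma}\label{lem:paths}
Each carrier, eviction, blocking and clock pair $(s,s')$ is joined in $H$ by a
path of cost exactly $d(s,s')$. The paths for the $m$ carrier pairs of one event
can be chosen disjoint.
\end{lemma}

\begin{proof}
Let $(I,J)$ be a preliminary test of type (a)--(d). We claim that the listed
pairs give the only bijection $I\to J$ that minimizes $\sum d(s,s')$.

For type (a), Lemma~\ref{lem:dist}(iv) and the bound $\Omega\geq h(m+T)$ give
$d(a,b)\geq h(\ind b-\ind a)$ on $I\times J$, with equality for the listed pairs.
The sum of the differences $\ind b-\ind a$ is the same for all bijections, and
$h$ is strictly convex. So the minimum is attained only when all differences are
equal, that is, at the listed pairs. Types (b) and (c) are handled in the same
way, with the squares in $p$ and $q$ in place of $h$. Note that the first term of
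$q$ contributes equally to all bijections. For type (d), every other bijection
has infinite cost.

By \eqref{eq:sol1}, each $\mu_{H_\nu}(I,J)$ is at least this minimum. By
\eqref{eq:prelim} and \eqref{eq:upper1}, their average is at most the minimum. So
equality holds for every $\nu$. An optimal linkage in $H$ therefore joins the
listed pairs, each at cost $d(s,s')$. Every pair in the statement is listed in
some test.
\end{proof}

We fix such paths, and call them the \emph{carriers} and the \emph{eviction},
\emph{blocking} and \emph{clock paths}.

\begin{lemma}\label{lem:lines}
The permutation $\pi$ fixes every state outside $B$. Every hop of $H$ lies within
$B$, or goes to a higher level, or is a \emph{clock hop} $z_e\to c_e$. No
carrier, eviction path or blocking path uses a clock hop. Every path from a
source in $B$ to a sink in $B$ stays on the lines of $B$.
\end{lemma}

\begin{proof}
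Line $s$ joins the source $s$ to the sink $\pi(s)$, at cost at most
$\mu_H(S,S)\leq k\mu_G(S,S)<M$. By Lemma~\ref{lem:dist}(i) and (iii), $\pi$ never
lowers the level. Being a permutation, it preserves the level. By
Lemma~\ref{lem:dist}(i) again, it fixes the states outside $B$.

All lines have finite cost. So if a path of $H$ visits line $s$ and later line
$s'$, then $s$ reaches $\pi(s')$ in $H$, and hence
\begin{equation}\label{eq:reach}
d(s,\pi(s'))<\infty .
\end{equation}
The assertion about hops now follows from Lemma~\ref{lem:dist}(i). By
\eqref{eq:reach}, a path starting in $U\cup B\cup Y$ cannot visit a line of $C$,
and a path ending in $U$ cannot visit a line of $Z$. So such paths use no clock
hop, and their level never decreases. This gives the remaining assertions.
\end{proof}

\begin{proposition}\label{prop:layers}
There are integers $0<\theta_1<\dots<\theta_{2T}<N$ such that, in layer
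$\theta_e$, the $m$ carriers of event $e$ occupy the $m$ lines of $B$.
\end{proposition}

\begin{proof}
The clock path from $z_e$ to $c_e$ must descend, so it uses a clock hop
$z_{e'}\to c_{e'}$. By \eqref{eq:reach}, $e'=e$. Let this hop belong to step
$\theta_e$.

By Lemma~\ref{lem:lines}, the eviction path of $(c_e,a)$ has a single hop,
$c_e\to a$. This hop is not in step $\theta_e$, since a step has only one hop. It
is not in a later step, since then $z_e$ would reach $a$. Hence the eviction path
is on line $a$ in layer $\theta_e$.

Similarly, the blocking path of $(b,z_e)$ has a single hop, $b\to z_e$. This hop
comes after step $\theta_e$, since otherwise $b$ would reach $c_e$. Hence
$\theta_e<N$, and the blocking path is on line $b$ in all layers up to and
including $\theta_e$.

Let $\gamma$ be the carrier of a pair $(a,b)$ of event $e$. By
Lemma~\ref{lem:lines}, it uses only line $a$, line $b$ and lines of $B$. By
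\eqref{eq:cross} and Lemma~\ref{lem:dist}(vi), it is disjoint from the blocking
path of $(b,z_e)$, and from the eviction path of $(c_{e'},a)$ for every
$e'\geq e$. Consequently,
\begin{equation}\label{eq:inB}
\text{$\gamma$ is on a line of $B$ in layer $\theta_{e'}$, whenever $e'\geq e$ and
$\theta_{e'}\leq\theta_e$.}
\end{equation}
Take $e'=e$. The $m$ carriers of event $e$ are disjoint, so they occupy all the
lines of $B$ in layer $\theta_e$.

Suppose that $\theta_{e+1}\leq\theta_e$. By \eqref{eq:inB}, $\gamma$ meets the
carrier of some pair $(a',b')$ of event $e+1$ in layer $\theta_{e+1}$. Then
\eqref{eq:cross} gives $d(a,b')\leq2h(T)<\Omega$. But $e$ and $e+1$ have opposite
parity, so $(a,b')$ is not a carrier pair. This contradicts
Lemma~\ref{lem:dist}(iv).
\end{proof}

\subsection{The smaller problems}

We can now extract $T$ networks on $B$ from each $H_\nu$.

\begin{proof}[Proof of Theorem~\ref{thm:step}]
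We continue with $H=H_\nu$, and put $\theta_0=0$ and $\theta_{2T+1}=N$. Let
$1\leq e\leq2T$, and let $w$ be a vertex of layer $\theta_e$ on a line of $B$. By
Proposition~\ref{prop:layers}, $w$ lies on the carrier of exactly one pair
$(a_{e,i},b_{e,i})$. We call $i$ the \emph{label} of $w$. Let $\alpha(w)$ and
$\omega(w)$ be the costs of the parts of this carrier before and after $w$. Thus
\[
\alpha(w)+\omega(w)=h_e .
\]
Put $\alpha=0$ on layer $0$ and $\omega=0$ on layer $N$.

Let $0\leq e\leq2T$, and let $\gamma$ be a path within $B$ from a vertex $w$ of
layer $\theta_e$ to a vertex $w'$ of layer $\theta_{e+1}$. Define
\[
\widehat c(\gamma)=\alpha(w)+\cost\gamma+\omega(w')-\Omega .
\]
Extend $\gamma$ backward along the carrier through $w$ (if $e>0$), and forward
along the carrier through $w'$ (if $e<2T$). We obtain a path from a source to a
sink, of cost $\widehat c(\gamma)+\Omega$. If $e$ is even, it starts in $B$ or at
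some $x_s$, and ends in $B$ or at some $y_{s'}$, with at most one end in $B$. If
$e$ is odd, and $w,w'$ have labels $i,j$, it goes from $u_i$ to $v_j$. By
\eqref{eq:sol1} and Lemma~\ref{lem:dist}(iv) and (v),
\begin{equation}\label{eq:chat}
\widehat c(\gamma)\geq
\begin{cases}
0&\text{if $e$ is even},\\
f(i)+g(j)+\min(d_{G_0}(i,j),\Lambda)&\text{if $e$ is odd}.
\end{cases}
\end{equation}

For odd $e$, let $H_{\nu,e}$ be the part of $H_\nu$ between layers $\theta_e$ and
$\theta_{e+1}$ formed by the lines of $B$ and the hops among them. Name its
sources and sinks by their labels. Add $\alpha(w)-f(i)-\Omega$ to the cost of
each arc leaving a source $w$ with label $i$. Add $\omega(w')-g(j)$ to the cost
of each arc entering a sink $w'$ with label $j$. Then $H_{\nu,e}$ is a network on
$B$ of length $\theta_{e+1}-\theta_e$, in which a path $\gamma$ from $i$ to $j$
costs $\widehat c(\gamma)-f(i)-g(j)$. By \eqref{eq:chat},
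\begin{equation}\label{eq:window1}
d_{H_{\nu,e}}\geq\min(d_{G_0},\Lambda).
\end{equation}

Fix $(I,J)\in\T_0$, and choose an optimal $(I,J)$-linkage in each $H_\nu$. Its
paths stay in $B$, by Lemma~\ref{lem:lines}. If one of these paths $\gamma$ is
cut at the layers $\theta_e$ into pieces $\gamma_0,\dots,\gamma_{2T}$, then
\[
\sum_{e=0}^{2T}\widehat c(\gamma_e)
=\cost\gamma+\sum_{e=1}^{2T}h_e-(2T+1)\Omega=\cost\gamma-\kappa .
\]
For odd $e$, the pieces form an $(I_{\nu,e},J_{\nu,e})$-linkage of $H_{\nu,e}$,
for some subsets $I_{\nu,e},J_{\nu,e}$ of $B$ of size $|I|$. Let
$\lambda_{\nu,e}\geq0$ be its cost in $H_{\nu,e}$. Sum the last identity over all
paths and all $\nu$, and drop the nonnegative terms with $e$ even. Using
\eqref{eq:prelim} and \eqref{eq:upper2}, we obtain
\[
\sum_{\nu}\sum_{e\text{ odd}}
\Bigl(\lambda_{\nu,e}+f(I_{\nu,e})+g(J_{\nu,e})-f(I)-g(J)\Bigr)
\leq kT\,\mu_{G_0}(I,J)<\Lambda .
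\]
By \eqref{eq:offset}, every summand is nonnegative, and is at least $\Lambda$
unless $(I_{\nu,e},J_{\nu,e})=(I,J)$. So all these pairs equal $(I,J)$, and
\begin{equation}\label{eq:window2}
\sum_\nu\sum_{e\text{ odd}}\mu_{H_{\nu,e}}(I,J)\leq kT\,\mu_{G_0}(I,J).
\end{equation}

By \eqref{eq:window1}, \eqref{eq:window2} and Lemma~\ref{lem:clean}, the problem
$(G_0,\T_0)$ has a $kT$-solution with the same lengths as the networks
$H_{\nu,e}$. These lengths therefore add up to at least $kTF$. For fixed $\nu$,
the networks $H_{\nu,e}$ use disjoint sets of steps of $H_\nu$. Hence the total
length of $H_1,\dots,H_k$ is at least $kTF$.
\end{proof}

\begin{corollary}\label{cor:hard}
Put $F_\ell=31^{\ell(\ell-1)/2}$. For all $\ell\geq0$ and $k\geq1$ there is a
$(k,F_\ell)$-hard problem on $31^\ell$ states.
\end{corollary}

\begin{proof}
Every network has length at least $1$, so any problem on one state is
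$(k,1)$-hard for all $k$. For the inductive step, apply Theorem~\ref{thm:step}
with $T=m=31^\ell$ to a $(k\cdot31^\ell,F_\ell)$-hard problem, and note that
$F_{\ell+1}=31^\ell F_\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\lambda=\log_{31}n$. If $\lambda\leq3$, both bounds are at most $1$, and
Lemma~\ref{lem:stochastic}(iii) is all that is needed.

Let $\lambda>3$ and $\ell=\lfloor\lambda\rfloor$. Then
\[
F_\ell\geq31^{(\lambda-1)(\lambda-2)/2}=31\,n^{(\lambda-3)/2},
\qquad
\frac{F_\ell}{2n^2}\geq n^{(\lambda-7)/2}.
\]
By Corollary~\ref{cor:hard} and Theorem~\ref{thm:reduction}, some finite product
$P$ of elementary matrices of size $31^\ell$ lies in no $R_N$ with $N<F_\ell$,
and in no $\Ep_L$ with $L<F_\ell/(2n^2)$. By Lemma~\ref{lem:stochastic}(ii), the
same is true of the $n\times n$ matrix $P\oplus I$. By
Lemma~\ref{lem:stochastic}(i), the matrices in a neighborhood of $P\oplus I$ also
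avoid these sets. Lemma~\ref{lem:stochastic}(iii) gives the required open set
inside this neighborhood.
\end{proof}

\begin{remark}
For the matrices constructed here, the lower bound $F_\ell$ is sharp up to an
absolute constant. Indeed, the length $N_\ell$ of the network on $31^\ell$ states
satisfies $N_{\ell+1}\leq31^\ell N_\ell+O(31^{3\ell})$. Hence $N_\ell/F_\ell$ is
bounded, and the matrix of Theorem~\ref{thm:reduction} lies in $R_{N_\ell}$.
\end{remark}

\begin{remark}
We have not optimized the constant $31$, and the bound in
Theorem~\ref{thm:main}(i) overtakes $n^2$ only when $n>31^7$. We prove no upper
bound for arbitrary embeddable matrices, and we do not know whether some of them
need exponentially many factors. Our examples have very small determinant, so
they also leave open whether a polynomial bound holds near the identity.
\end{remark}

\section*{Statement on the use of artificial intelligence}

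The results and the text of this paper were produced by an AI system, taking
\cite{Robert} as the starting point. The proofs do not rely on computer
calculations.

\appendix
\section{The shadow of a matrix exponential}\label{app:exp}

This appendix proves Lemma~\ref{lem:shadow}(iii). The argument is a
large-deviation estimate in the spirit of Freidlin and Wentzell \cite{FW}: up to
negligible factors, a homogeneous chain moves to a favorable position, waits
there, and then moves to its destination.

\subsection*{The network}
Let $-\tr Q\leq C_0\log(1/\eps)$. Put $\Gamma=\lceil\log(1/\eps)\rceil$ and
$X=e^{Q/\Gamma}$. Then $e^Q=X^\Gamma$, and the diagonal entries of $X$ are at
least $e^{-C_0}$. Give the pair $(i,j)$ the length $\val X_{ij}$, and let
$\delta(i,j)\in[0,\infty]$ be the least length of a walk from $i$ to $j$. Then
$\delta$ satisfies the triangle inequality, $\delta(i,i)=0$, and
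\[
\val(X^n)_{ij}\leq\delta(i,j)\leq\val X_{ij}.
\]

Call $i$ and $j$ equivalent if $\delta(i,j)=\delta(j,i)=0$. Let $K$ be an
equivalence class and $X_K$ the corresponding principal submatrix. A walk of
length $0$ between states of $K$ stays in $K$, so all entries of $X_K^n$ have
valuation $0$. Let $\rho_K\in[e^{-C_0},1]$ be the Perron root of $X_K$, and let
$v$ be a positive right eigenvector with largest entry $1$. Since
$1\geq v_i\geq\rho_K^nv_i=(X_K^nv)_i$, all entries of $v$ have valuation $0$.

Conjugate $X$ by the diagonal matrix formed from these eigenvectors. This does
not change the valuation of any entry or minor of a power of $X$. So we may
assume that all row sums of $X_K$ equal $\rho_K$. For $i\in K$, put
$\rho_i=\rho_K$ and $\lambda(i)=\val\rho_K^\Gamma$. For a set $V$ of states, put
$\rho(V)=\prod_{i\in V}\rho_i$ and $\lambda(V)=\sum_{i\in V}\lambda(i)$.

Let $D$ be the straight network consisting of all $n(n-1)$ hops $i\to j$, with
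costs $\delta(i,j)$ and with lines of cost $0$. Let $H$ consist of $D$, then a
step charging $\lambda(i)$ on each line $i$, then $D$ again. We show that $H$ is
a shadow of $X^\Gamma$.

\subsection*{The entries}
A path of $H$ from $i$ to $j$ that is on line $w$ in the middle step costs at
least $\delta(i,w)+\lambda(w)+\delta(w,j)$. If $K$ is the class of $w$, then
\[
(X^\Gamma)_{ij}\geq(X^n)_{iw}\,\rho_K^{\Gamma-2n}\min_{w'\in K}(X^n)_{w'j}.
\]
The right side has valuation at most $\delta(i,w)+\lambda(w)+\delta(w,j)$. Hence
$\val(X^\Gamma)_{ij}\leq d_H(i,j)$.

\subsection*{The minors}
For sets $I,V$ of equal size, let $\delta(I,V)$ be the least total
$\delta$-length of a bijection $I\to V$. By the triangle inequality, some optimal
bijection fixes $I\cap V$ pointwise, and such a bijection is realized by a
linkage of $D$. Therefore
\[
\mu_H(I,J)\leq\mu^*:=\min_{|V|=|I|}\bigl(\delta(I,V)+\lambda(V)+\delta(V,J)\bigr).
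\]
It suffices to prove that $\val\det(X^\Gamma)_{I,J}\geq\mu$ for every real
$\mu<\mu^*$. Fix such a $\mu$, and put $\delta'=\min(\delta,\max(\mu,1))$. Let
$c\in(0,1]$ be a lower bound for the positive values of $\delta$.

By the Cauchy--Binet formula, $|\det(X^\Gamma)_{I,J}|$ is at most the total
weight of the systems of $|I|$ walks with $\Gamma$ steps, going from $I$ to $J$,
that occupy distinct states at each time. Here the weight is the product of the
entries of $X$ along the walks. Call a transition between different classes a
\emph{jump}. Group the systems by their list of jumps, where for each jump we
record the walk, the time and the two states. There are at most $(n^3\Gamma)^s$
groups with $s$ jumps.

Fix such a group and one system in it. Among the sets of states that this system
occupies at the times $0,\dots,\Gamma-1$, let $V$ maximize $\rho(V)$. The list of
jumps determines the class of every walk at every time. Sum over the transitions
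inside classes, using the row sums of the matrices $X_K$, and use
$\rho_K\geq e^{-C_0}$ at the jumps. This bounds the weight of the group by
\[
\rho(V)^\Gamma\prod_{\text{jumps }i\to j}e^{C_0}X_{ij}.
\]
The jumps before the system occupies $V$ have total $\delta$-length at least
$\delta(I,V)$, and the later ones at least $\delta(V,J)$. Moreover, any $n$
consecutive jumps of one walk revisit a class, so at least one of them has
positive $\delta$-length. Consequently,
\[
\lambda(V)+\sum_{\text{jumps }i\to j}\delta'(i,j)\geq\max\bigl(\mu,\ c(s/n-n)\bigr).
\]

Let $0<\xi<c/(4n)$. For small $\eps$ we have
$n^3\Gamma e^{C_0}X_{ij}\leq\eps^{\delta'(i,j)-\xi}$ for all $i,j$, and
$\rho(V)^\Gamma\leq\eps^{\lambda(V)-\xi}$ for all $V$. Hence
\[
|\det(X^\Gamma)_{I,J}|\leq\sum_{s\geq0}\eps^{\max(\mu,\,c(s/n-n))-\xi(s+1)} .
\]
Choose $s_0\geq1$, independently of $\xi$, such that
$c(s/n-n)\geq\mu+cs/(2n)$ for $s\geq s_0$. The terms with $s<s_0$ contribute at
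most $s_0\eps^{\mu-\xi s_0}$. The others are dominated by a geometric series and
contribute $O(\eps^{\mu-\xi})$. Thus
$\val\det(X^\Gamma)_{I,J}\geq\mu-\xi s_0$. Letting $\xi\to0$ completes the proof.
\qed

\end{document}
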